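\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\UU}{\mathbb U}
\newcommand{\GG}{\mathbf G}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\dif}{\mathrm{diff}}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\PGL}{PGL}
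\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Differentially large subfields of the differential closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field of characteristic zero with finitely many commuting derivations. We prove that a differentially large subfield of the differential closure of $K$, or of any constrained extension of $K$, is algebraic over $K$ or differentially closed. So although there are many large fields of algebraic numbers, the differential closure of $\Q$ has only one differentially large subfield up to isomorphism. The obstruction comes from Hecke orbits on twisted Shimura curves. We deduce that a differentially large field is algebraically closed exactly when all its constrainedly closed subfields are differentially large. For one derivation we also show that prime model extensions among pseudofinite differentially large fields are algebraic, and we give a complete theory of henselian fields whose differentially large models do have a prime model. This answers two questions of Le\'on S\'anchez and Tressl.
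\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
A field $L$ is large if it is existentially closed (e.c.) in the function field of every irreducible $L$-variety with a smooth $L$-point \cite{Pop96}. Many of the basic examples are algebraic over $\Q$: the real algebraic numbers, the $p$-adic algebraic numbers, the totally real numbers and, by a theorem of Jarden, the fixed field of almost every automorphism of $\Qb$, see \cite[Chapter 18]{FJ}. Le\'on S\'anchez and Tressl \cite{LST24} call a differential field $L$ \emph{differentially large} if it is large and is e.c.\ as a differential field in each differential field extension in which it is e.c.\ as a field. The algebraically closed ones are the differentially closed fields. For one derivation the real closed ones are Singer's closed ordered differential fields (CODF) \cite{Sin78}.

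The role of the algebraic closure is taken in differential algebra by the differential closure $K^\dif$, and the role of algebraic extensions by Kolchin's constrained extensions \cite{Kol74}. One therefore asks for differential counterparts of the examples above. Which subfields of $\Q^\dif$ are differentially large? Is there a real closed one, or a pseudofinite one?

The closest results we know are in \cite{LST23}, for one derivation. Every differential field has a differentially large extension that is differentially algebraic and not algebraically closed \cite[3.8]{LST23}. Under a density assumption, differentially large extensions can be built on a prescribed large field without transcendental new constants \cite[5.8]{LST23}; for instance, there is a CODF whose constants are the real algebraic numbers. So neither of the two familiar necessary conditions for being constrained excludes such fields. In \cite[2.11]{LST23} it is asked whether a constrainedly closed subfield of a differentially large field is differentially large. A positive answer would give real closed differentially large subfields of $\Q^\dif$.

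\smallskip
Our main result, Theorem \ref{Main}, says that none of these counterparts exists: \emph{if $M/K$ is constrained, then every differentially large subfield of $M$ is algebraic over $K$ or differentially closed.} There is no assumption on $K$, on the underlying large field, or on the number of commuting derivations. In particular, unless $K^\alg$ is already differentially closed, the only differentially large fields between $K$ and $K^\dif$ are the differential closures of $K$, see \ref{Unique}. The question on constrainedly closed subfields has a negative answer inside every differentially large field that is not algebraically closed, see \ref{ConstrClosed}.

\smallskip
The idea is easiest to see for a CODF $L\subseteq\Q^\dif$. By the work of Freitag and Scanlon \cite{FS18}, any two solutions in $\Q^\dif$ of the differential equation of the $j$-function are invariants of isogenous elliptic curves. Differential largeness gives a solution $b\in L$, and also a solution $a\in L(\sqrt{-1})$ whose elliptic curve is $2$-isogenous to its conjugate. An isogeny of degree $N$ between the curves of $a$ and $b$ would then give an endomorphism of degree $2N^2$ of a curve without complex multiplication, which is impossible. A general large field need not have any finite extension of even degree. For each odd prime $\ell$ we therefore replace the modular curve by a Shimura curve with an elliptic symmetry of order $\ell$. Section \ref{SecSchwarz} treats the differential equations attached to such curves. In Section \ref{SecOne} we show that suitable equations have at most one Hecke orbit of solutions in a constrained extension. In Section \ref{SecTwo} we find two orbits over every differentially large field that is not algebraically closed.

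\smallskip
In Section \ref{SecPrime} we turn to the other possible meaning of a differential closure relative to a class of large fields, namely a prime model. By \cite{Sin78} CODF has no prime model, and by \cite[6.2]{LST23} all its prime model extensions are algebraic. In \cite[6.3]{LST23} the pseudofinite case is left open, and an extension to topological fields is proposed. We settle the pseudofinite case in \ref{Psf}. In \ref{Prime} we show that the statement fails for some henselian fields. So the result on prime models, unlike \ref{Main}, does not extend to all large fields.

\medskip\noindent
All fields have characteristic zero. Unless said otherwise, a differential field has $m\geq1$ commuting derivations $\delta_1,\dots,\delta_m$ and lies in a sufficiently saturated differentially closed field $\UU$. We identify $\Qb\subseteq\C$ with the algebraic numbers of $\UU$. The theory of $\UU$ is $\omega$-stable and eliminates quantifiers \cite{McG00}, and types are taken in this theory. An extension $M/K$ is \emph{constrained} if each finite tuple from $M$ has an isolated type over $K$. This property is transitive, it passes from $M$ to $M^\alg$, and it holds for $K^\dif/K$. From \cite{LST24} we use that algebraic extensions of differentially large fields are differentially large.

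\section{Schwarzian equations on arithmetic curves}\label{SecSchwarz}

\noindent
The goal of this section is \ref{Independence}, which says that Hecke correspondences account for all algebraic relations between solutions of a Schwarzian equation. We write $\HH$ for the upper half plane and $\Comm(\Gamma)$ for the commensurator in $\PSL_2(\R)$ of a lattice $\Gamma\subseteq \PSL_2(\R)$.

\begin{Definition}\label{ArithCurve}
An \textbf{arithmetic curve} is a connected smooth projective curve $Y$ over $\Qb$, together with a lattice $\Gamma$ and a map $\pi:\HH\to Y(\C)$ identifying $Y(\C)$ with the compactification of $\Gamma\backslash\HH$, such that
\begin{enumerate}[(a)]
\item $\Comm(\Gamma)$ is dense in $\PSL_2(\R)$, and
\item for each $g\in\Comm(\Gamma)$, the irreducible curve $T_g\subseteq Y\times Y$ obtained as the closure of $\{(\pi(z),\pi(gz))\mid z\in\HH\}$ is defined over $\Qb$.
\end{enumerate}
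For a field $\Omega\supseteq\Qb$, two points $a,b\in Y(\Omega)\setminus Y(\Qb)$ are \textbf{Hecke related} if $(a,b)$ lies on some $T_g$.
\end{Definition}

The curve $T_g$ determines the double coset $\Gamma g\Gamma$, which is closed and discrete. So there are infinitely many such curves by (a). Two of them meet only in $\Qb$-points. Hence, if $\Omega$ is algebraically closed, each $a\in Y(\Omega)\setminus Y(\Qb)$ is Hecke related to infinitely many points, and these are algebraic over $\Qb(a)$.

\begin{Notation}\label{Schwarzian}
For a derivation $\partial$ and an element $y$ with $\partial y\neq0$ we put
\[
S_\partial(y)=\partial\Big(\frac{\partial^2y}{\partial y}\Big)-\frac12\Big(\frac{\partial^2y}{\partial y}\Big)^2 .
\]
If $\partial u\neq0$ and $\partial_1=(\partial u)^{-1}\partial$, then we have the chain rule
\begin{equation}\label{chain}
S_\partial(y)=S_{\partial_1}(y)\,(\partial u)^2+S_\partial(u).
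\end{equation}
Let $Y$ be an arithmetic curve and let $\tau$ be the multivalued inverse of $\pi$. For nonconstant $x\in\C(Y)$ put $R_x=S_{d/dx}(\tau)$. Classically $R_x\in\C(Y)$. If $x$ is a local parameter at a point, then $R_x$ has a double pole there when the point is a cusp or a branch point of $\pi$, and is regular there otherwise. Let $p_1,p_2:T_g\to Y$ be the projections and $x_i=x\circ p_i$. Since M\"obius transformations of $\tau$ do not change its Schwarzian, \eqref{chain} gives
\begin{equation}\label{heckeinv}
R_x\circ p_1=(R_x\circ p_2)\Big(\frac{dx_2}{dx_1}\Big)^2+S_{d/dx_1}(x_2).
\end{equation}
\end{Notation}

The following goes back to Ihara \cite{Iha74}.

\begin{Observation}\label{Algebraic}
If $x\in\Qb(Y)$, then $R_x\in\Qb(Y)$. In particular, the cusps and the branch points of $\pi$ lie in $Y(\Qb)$.
\end{Observation}

\begin{proof}
For $\vartheta\in\Aut(\C/\Qb)$, the conjugate $R_x^\vartheta$ satisfies \eqref{heckeinv} as well. So the pullback to $\HH$ of the quadratic differential $(R_x^\vartheta-R_x)\,dx^2$ is invariant under $\Comm(\Gamma)$, and hence under $\PSL_2(\R)$. Invariance under the rotations about each point forces it to vanish.
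\end{proof}

Let $\partial$ be a derivation of a field $\Omega\supseteq\Qb$ and fix a nonconstant $x\in\Qb(Y)$. A point $a\in Y(\Omega)$ is \emph{nonconstant} if it is not rational over $\ker\partial$. Then $\partial x(a)\neq0$ and we put
\[
\chi_\partial(a)=S_\partial(x(a))+R_x(a)\,(\partial x(a))^2,\qquad \nabla a=\big(x(a),\partial x(a),\partial^2x(a)\big).
\]
By \eqref{chain}, $\chi_\partial(a)$ does not depend on $x$. By \eqref{heckeinv}, it takes the same value at Hecke related points.

The next statement is an Ax--Lindemann--Weierstrass theorem with derivatives, and it is not new. It is due to Pila \cite{Pil13} for modular curves and to Casale, Freitag and Nagloo \cite{CFN20} in genus zero; see \cite{MPT19} and \cite{BCFN} for more general theorems. We need it in arbitrary genus and include a proof, which uses the Maurer--Cartan form as in \cite{BCFN}.

\begin{Proposition}\label{ALW}
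Let $a_1,\dots,a_n\in Y(\Omega)$ be nonconstant with $\chi_\partial(a_i)=0$, and suppose no two of them are Hecke related. Then the $3n$ entries of $\nabla a_1,\dots,\nabla a_n$ are algebraically independent over $\Qb$.
\end{Proposition}

\begin{proof}
The field generated over $\Qb$ by the $a_i$ and the $\nabla a_i$ is finitely generated and stable under $\partial$. Choose a $\Qb$-embedding $\iota$ of it into $\C$. By Cauchy's existence theorem, $y\mapsto\sum_k\iota(\partial^ky)s^k/k!$ embeds it into the ring of convergent power series in $s$, and turns $\partial$ into $d/ds$. By \ref{Algebraic} the germ $a_i(s)$ lifts to $\HH$. The lift has Schwarzian $0$, so
\[
a_i(s)=\pi(g_is)\quad\text{for some } g_i\in G:=\PGL_2(\C).
\]
By assumption $g_jg_i^{-1}\notin\Comm(\Gamma)$ for $i\neq j$. From now on we work over $\C$. Passing to a subgroup of finite index and pulling back $x$, we may assume that $\Gamma$ is torsion free.

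Let $J$ be the threefold of invertible $2$-jets at $0$ of maps from $\C$ to $\Gamma\backslash\HH$. Taking the jet of $\pi\circ\gamma$ identifies $\Gamma\backslash\{\gamma\in G\mid\gamma(0)\in\HH\}$ with $J$. Let $u_s=\exp(se)\in G$ be translation by $s$. The left invariant vector fields of $G$ descend to algebraic vector fields on $J$: the field $e$ is the one given by the equation $\chi=0$, and the stabiliser of $0$ acts on $J$ by reparametrisation. So the form $\omega=\gamma^{-1}d\gamma$ descends to an algebraic form on $J$.

On $J^n\times\A^1$ consider the multivalued map $\Theta(\gamma_1,\dots,\gamma_n,s)=(\gamma_iu_{-s})_i\in G^n$ and the algebraic form
\[
\theta=\Theta^{-1}d\Theta=\big(\Ad(u_s)\,\omega_i-e\,ds\big)_i .
\]
Both are invariant under the flow of $D=(e,\dots,e,d/ds)$, and $D$ spans the kernel of $\theta$. Let $Z$ be the Zariski closure of the integral curve $s\mapsto((g_iu_s)_i,s)$ of $D$. It suffices to show $\dim Z=3n+1$.

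The variety $Z$ is irreducible and $D$ is tangent to it. Let $Z^\circ$ be its smooth locus. The map $z\mapsto\theta(T_zZ)$ from $Z^\circ$ to a Grassmannian is algebraic, and it is constant along a Zariski dense integral curve. So it has a constant value $\mathfrak h$, with $\dim\mathfrak h=\dim Z-1$. The identity $d\theta=-\frac12[\theta,\theta]$ shows that $\mathfrak h$ is a Lie algebra. On the universal cover of $Z^\circ$ the map $\Theta$ therefore takes its values in a single left coset of the connected Lie subgroup with Lie algebra $\mathfrak h$. Consequently some conjugate $H$ of this subgroup contains the image $\Lambda$ of the monodromy
\[
(\lambda_1,\dots,\lambda_n):\pi_1(Z^\circ)\longrightarrow\Gamma^n .
\]
If $\Lambda$ is Zariski dense in $G^n$, then the Lie algebra of $H$ is an ideal. So $H$ is a product of factors of $G^n$, and as it contains $\Lambda$ it is $G^n$. Then $\dim Z=3n+1$, as required.

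Suppose $\Lambda$ is not dense. Each projection $Z^\circ\to\Gamma\backslash\HH$ is dominant, so the image of each $\lambda_i$ has finite index in $\Gamma$ and is Zariski dense in $G$. As $G$ is simple and its algebraic automorphisms are inner, Goursat's lemma gives $i\neq j$ and $g\in G$ with $\lambda_j=g\lambda_ig^{-1}$. Both images have limit set $\mathbb P^1(\R)$, so $g\in\PGL_2(\R)$. Let $z_k=\gamma_k(0)$, seen as a map from the universal cover of $Z^\circ$ to $\HH$. We choose the lifts so that $z_k=g_ks$ along the integral curve.

Take $\Gamma'$ of finite index in the image of $\lambda_j$ such that the compactification $Y'$ of $\Gamma'\backslash\HH$ has genus at least $2$. Let $Z'\to Z^\circ$ be the finite cover given by $\lambda_j^{-1}(\Gamma')$. Then $z_j$ induces a nonconstant morphism $\psi:Z'\to Y'$. The map $gz_i$ induces a second map $\phi:Z'\to Y'$; here we use $\overline{gz_i}$ instead if $g$ exchanges the half planes. The maps $\phi$ and $\psi$ are homotopic along geodesics. They extend to a smooth projective compactification $\bar Z$ of $Z'$, and $H^1(\bar Z,\C)$ injects into $H^1(Z',\C)$. So for each nonzero holomorphic $1$-form $\alpha$ on $Y'$, the form $\phi^*\alpha$ is cohomologous on $\bar Z$ to the nonzero holomorphic form $\psi^*\alpha$. By the Hodge decomposition $\phi$ is not antiholomorphic. Hence $g\in\Comm(\Gamma)$ and $\phi^*\alpha=\psi^*\alpha$.

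It follows that $\phi$ and $\psi$ differ by a translation in the Jacobian of $Y'$. This translation preserves $Y'$ and acts trivially on $H^1(Y',\C)$, so it is the identity. Thus $z_j=\gamma gz_i$ for some $\gamma\in\Gamma'$. Along the integral curve this says $g_jg_i^{-1}=\gamma g\in\Comm(\Gamma)$, a contradiction.
\end{proof}

We pass to arbitrary base fields by taking independent copies, as in \cite{FS18}.

\begin{Corollary}\label{Independence}
Let $k\subseteq\Omega$ be an algebraically closed subfield stable under $\partial$, and let $r\in k$. Let $a_1,\dots,a_n\in Y(\Omega)\setminus Y(k)$ be nonconstant with $\chi_\partial(a_i)=r$, and suppose no two of them are Hecke related. Then the entries of $\nabla a_1,\dots,\nabla a_n$ are algebraically independent over $k$.
\end{Corollary}

\begin{proof}
Adjoin $u$ with $S_\partial(u)=r$ and with $u,\partial u,\partial^2u$ algebraically independent over $\Omega$. Replace $k$ by $k(u,\partial u,\partial^2u)^\alg$ and $\partial$ by $(\partial u)^{-1}\partial$. The old and the new $\nabla a_i$ generate the same field over the new $k$. So by \eqref{chain} we may assume $r=0$.

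Suppose a nonzero polynomial over $k$ with $N$ monomials vanishes at $(\nabla a_i)_i$. Let $F$ be the field generated over $k$ by the $a_i$ and the $\nabla a_i$. The fraction field of the $N$-fold tensor power of $F$ over $k$ is a differential field containing $N$ copies of $(a_1,\dots,a_n)$. Points from different copies are not interalgebraic, so they are not Hecke related. By \ref{ALW}, the $3nN$ entries of the copies of $(\nabla a_i)_i$ are algebraically independent over $\Qb$. Hence the $N\times N$ matrix of values of the monomials at these copies is invertible. But the coefficients of the polynomial lie in its kernel.
\end{proof}

\section{Hecke orbits in constrained extensions}\label{SecOne}

\noindent
We return to $m$ commuting derivations. In \ref{OneOrbit} we find, on every arithmetic curve, a Schwarzian equation whose solutions in a given constrained extension are all Hecke related.

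\begin{Notation}\label{DefX}
Let $t\in\UU$ be nonconstant, say $\delta_1t\neq0$. Put
\[
\partial=(\delta_1t)^{-1}\delta_1,\qquad D_i=\delta_i-(\delta_it)\,\partial,\qquad \UU_t=\bigcap_{i}\ker D_i .
\]
One may think of $\UU_t$ as the functions of $t$ alone; if $m=1$, then $\UU_t=\UU$. It is an algebraically closed field containing $t$. The bracket $[\partial,D_i]$ is a multiple of $\delta_1$ that kills $t$, so it is $0$. Hence $\UU_t$ is stable under $\partial$. For an arithmetic curve $Y$ and $r\in\Q(t)$ we put
\[
X(Y,t,r)=\{a\in Y(\UU_t)\mid a\text{ is nonconstant and }\chi_\partial(a)=r\}.
\]
This set is definable over $t$ and a number field. With each point it contains all Hecke related points.
\end{Notation}

\begin{Proposition}\label{SM}
Let $X=X(Y,t,r)$.
\begin{enumerate}[(i)]
\item Every definable subset of $X$ is finite or cofinite.
\item Let $k$ be a differential field containing $t$, and let $a,b\in X\setminus Y(k^\alg)$. If $b$ is algebraic over $k\langle a\rangle$, then $a$ and $b$ are Hecke related.
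\end{enumerate}
\end{Proposition}

\begin{proof}
Let $k\ni t$ be an algebraically closed differential field and $a\in X\setminus Y(k)$. On $\UU_t$ we have $\delta_i=(\delta_it)\partial$. So $k\langle a\rangle=k(a,\nabla a)$, and the derivations of this field are determined by the equation $\chi_\partial(a)=r$. By \ref{Independence} the field is purely transcendental over $k(a)\cong k(Y)$, with basis $\partial x(a),\partial^2x(a)$. By quantifier elimination there is thus at most one nonalgebraic type in $X$ over $k$, which gives (i). Statement (ii) follows from \ref{Independence} with $n=2$.
\end{proof}

We want to choose $r$ so that $X$ has no algebraic points. For this we use the following form of Tressl's structure theorem.

\begin{Fact}\label{Structure}\cite{Tre02}
Let $S$ be a domain that is differentially finitely generated over a differential field $K$. Then for some nonzero $h\in S$, the ring $S_h$ is a polynomial ring, in possibly infinitely many variables, over a finitely generated $K$-algebra $B$.
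\end{Fact}

\begin{Proposition}\label{NoPoints}
Let $k/K$ be a differentially finitely generated extension of differential fields, and let $t\in k$ be nonconstant and transcendental over $K$. Then there is $r\in\Q(t)$ such that, for every arithmetic curve $Y$, the set $X(Y,t,r)$ has no point in $k^\alg$.
\end{Proposition}

\begin{proof}
Write $k$ as the fraction field of a differentially finitely generated $K$-algebra $S\ni t$ and apply \ref{Structure}. After moving finitely many variables into $B$ and inverting one more element, we may assume that $t\in B$ and that $B$ is normal. The morphism $t:\operatorname{Spec}B\to\A^1_K$ is dominant, so $t-c$ is not a unit of $B$ for some $c\in\Q$. Let $\mathfrak p$ be a minimal prime over $t-c$. The localisation $\mathcal O$ of the polynomial ring at the prime generated by $\mathfrak p$ is a discrete valuation ring with fraction field $k$. It is a localisation of $S$, so it is stable under $\delta_1$.

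Let $\varpi$ be a uniformiser, and extend the valuation to a valuation $v$ of $k^\alg$ with $v(\varpi)=1$. The strict henselisation $\mathcal O^{\rm sh}$ is ind-\'etale over $\mathcal O$, hence stable under $\delta_1$. As the residue characteristic is $0$, each nonzero $y\in k^\alg$ is a power of some $\varpi^{1/n}$ times a unit of $\mathcal O^{\rm sh}[\varpi^{1/n}]$. This ring is stable under $\varpi\delta_1$. So $v(\delta_1y)\geq v(y)-1$, and with $d=1+v(\delta_1t)\geq 1$ we get
\[
v(\partial y)\geq v(y)-d\qquad(y\in k^\alg).
\]
In particular $v(S_\partial(y))\geq-2d$ whenever $\partial y\neq0$.

Now let $a\in Y(k^\alg)$ be nonconstant for $\partial$. The valuation is trivial on $\Qb$ and $Y$ is projective, so $a$ specialises to a point $\bar a$ of $Y$ over the residue field. There is a nonconstant $x\in\Qb(Y)$ such that $x^2R_x$ is regular at $\bar a$: take a local parameter if $\bar a\in Y(\Qb)$, and any $x$ otherwise. Then
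\[
\chi_\partial(a)=S_\partial(x(a))+(x^2R_x)(a)\Big(\frac{\partial x(a)}{x(a)}\Big)^2
\]
has value at least $-2d$. Hence $r=(t-c)^{-2d-1}$ has the required property.
\end{proof}

\begin{Corollary}\label{OneOrbit}
Let $M/K$ be constrained and let $t\in M$ be transcendental over $K$. Then $t$ is nonconstant, and there is $r\in\Q(t)$ such that, for every arithmetic curve $Y$, any two points of $X(Y,t,r)$ in $M^\alg$ are Hecke related.
\end{Corollary}

\begin{proof}
Every formula in the type of a transcendental constant is satisfied by almost all rational numbers, so this type is not isolated. Hence $t$ is nonconstant. Let $k=K\langle t\rangle$, take $r$ from \ref{NoPoints}, and let $\alpha\in\Qb$ be such that $X=X(Y,t,r)$ is definable over $t,\alpha$.

Suppose $a,b\in X\cap Y(M^\alg)$ are not Hecke related. Neither is algebraic over $k$. By \ref{SM}(ii), $b$ is not algebraic over $k_1=K\langle t,\alpha,a\rangle$. The type of $(t,\alpha,a,b)$ over $K$ is isolated, so the type of $b$ over $k_1$ is isolated too. Its realisations form an infinite definable subset of $X$, which is cofinite by \ref{SM}(i). So only finitely many points of $X$ are algebraic over $k_1$. But all the infinitely many points that are Hecke related to $a$ are algebraic over $k_1$.
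\end{proof}

\section{Hecke orbits over differentially large fields}\label{SecTwo}

\noindent
We now aim at \ref{TwoOrbits}, which produces two solutions that are not Hecke related. They will be told apart by the action of the absolute Galois group.

\begin{Definition}\label{Separating}
Let $\ell$ be a prime and $k_0\subseteq\Qb$ a number field. A \textbf{separating pair of order $\ell$ over $k_0$} consists of an arithmetic curve $Y$ with a model over $k_0$, and a $k_0$-automorphism $\zeta$ of $Y$ with $\zeta^\ell=1$, such that:
\begin{enumerate}[(a)]
\item $R_x\in k_0(Y)$ for all nonconstant $x\in k_0(Y)$.
\item $\zeta$ is induced by an element of $\PSL_2(\R)$, and it fixes a point of $Y(k_0)$.
\item Let $\Omega\supseteq\Qb$ be algebraically closed, $\sigma\in\Aut(\Omega/k_0)$ and $a,b\in Y(\Omega)\setminus Y(\Qb)$. If $\sigma a=\zeta a$ and $\sigma b=b$, then $a$ and $b$ are not Hecke related.
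\end{enumerate}
\end{Definition}

By \eqref{chain} it is enough to check (a) for one $x$. For $\ell=2$ we need $k_0=\Q$ in order to cover real closed fields. The degree argument in the next proof is familiar from the theory of $\Q$-curves, see \cite{Elk04}.

\begin{Proposition}\label{Even}
There is a separating pair of order $2$ over $\Q$.
\end{Proposition}

\begin{proof}
Take $Y=X_0(2)$ and let $\zeta$ be the Fricke involution. Thus $Y=\mathbb P^1_\Q$ with coordinate $h$, where $j=(h+256)^3/h^2$ and $\zeta(h)=4096/h$. The commensurator is $\PGL_2(\Q)^+$, and each $T_g$ is a component of the pullback of a modular correspondence $\Phi_N(j,j')=0$. The function $R_j$ lies in $\Q(j)$, and $\zeta$ fixes $h=64$. This gives (a) and (b).

For (c), let $E_a$ and $E_b$ be elliptic curves over $\Omega$ with invariants $j(a)$ and $j(b)$. Then $E_b^\sigma\cong E_b$, and there is an isogeny $E_a^\sigma\to E_a$ of degree $2$. If $a$ and $b$ were Hecke related, there would be an isogeny $\varphi:E_a\to E_b$. Using the dual of $\varphi^\sigma$ we would obtain an endomorphism
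\[
E_a\longrightarrow E_b\cong E_b^\sigma\longrightarrow E_a^\sigma\longrightarrow E_a
\]
of degree $2(\deg\varphi)^2$. As $j(a)$ is transcendental, $\operatorname{End}(E_a)=\Z$ and all degrees are squares, a contradiction.
\end{proof}

Now let $\ell$ be odd, let $\xi\in\C$ be a primitive $\ell$-th root of unity and $F=\Q(\xi+\xi^{-1})\subseteq\R$. Choose $\beta\in F$ that is positive, and negative under all other real embeddings of $F$. The quaternion algebra $B=(\Q(\xi)/F,\beta)$ contains $\Q(\xi)$ and splits at exactly one real place. Let $\GG$ be the adjoint group over $\Q$ with $\GG(\Q)=B^\times/F^\times$. Through the split place, $\GG(\Q)$ acts faithfully on $\HH^\pm=\C\setminus\R$. We write $\GG(\Q)^+$ for the stabiliser of $\HH$ and $\A_f$ for the finite adeles, and we put
\[
\mathrm{Sh}=\GG(\Q)\backslash\big(\HH^\pm\times\GG(\A_f)\big).
\]
The class of $(z,g)$ is denoted by $[z,g]$. The group $\GG(\A_f)$ acts on $\mathrm{Sh}$ from the right. We record what we need from the theory of canonical models, see \cite{Del79} and \cite[\S5 and \S\S12--14]{Mil05}, and about commensurators, see \cite[\S8.4]{MR03}.

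\begin{Fact}\label{Shimura}
Let $U$ range over the compact open subgroups of $\GG(\A_f)$.
\begin{enumerate}[(i)]
\item $\mathrm{Sh}/U$ is the set of complex points of a smooth curve $\mathrm{Sh}_U$ over $F$. The projections between these curves and the right translations by elements of $\GG(\A_f)$ are defined over $F$. Since $\GG$ has trivial centre, $\mathrm{Sh}=\varprojlim\mathrm{Sh}_U(\C)$. In particular $\Aut(\C/F)$ acts on $\mathrm{Sh}$ and commutes with $\GG(\A_f)$.
\item If $z\in\HH$ is fixed by a nontrivial element of $\GG(\Q)$, then the image of $[z,1]$ in $\mathrm{Sh}_U$ is a $\Qb$-point.
\item $\Gamma=\GG(\Q)^+\cap U$ is a lattice in $\PSL_2(\R)$, whose commensurator is the dense subgroup $\GG(\Q)^+$. The map $z\mapsto[z,1]$ identifies $\Gamma\backslash\HH$ with a connected component of $\mathrm{Sh}_U(\C)$.
\end{enumerate}
\end{Fact}

\begin{Proposition}\label{Odd}
For every odd prime $\ell$ there is a separating pair of order $\ell$ over some number field.
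\end{Proposition}

\begin{proof}
Let $\gamma\in\GG(\Q)^+$ be the class of $\xi$. It has order $\ell$ and fixes a point $z_0\in\HH$. At a fixed finite place of $F$, the square of the reduced trace divided by the reduced norm defines a continuous class function on $\GG(\A_f)$. Its value is $4$ at $1$ and $(\xi+\xi^{-1})^2\neq4$ at $\gamma$. So there is a compact open subgroup $U$ such that
\begin{equation}\label{noconj}
\text{no element of $\gamma U$ is conjugate in $\GG(\A_f)$ to an element of $U$.}
\end{equation}
Intersecting $U$ with its conjugates under the powers of $\gamma$, we may assume that $\gamma$ normalises $U$.

Let $Y$ be the smooth compactification of the component in \ref{Shimura}(iii). For $g\in\GG(\Q)^+$ we have $[gz,1]=[z,1]g^{-1}$. So $T_g$ is the closure of a component of the correspondence given by right translation by $g^{-1}$, and it is defined over $\Qb$. Hence $Y$ is an arithmetic curve. Right translation by $\gamma$ sends $[z,1]$ to $[\gamma^{-1}z,1]$. It therefore induces an automorphism $\zeta$ of $Y$ with $\zeta^\ell=1$, which fixes the $\Qb$-point $\pi(z_0)$. Take a number field $k_0\supseteq F$ over which this point of $\mathrm{Sh}_U$ is rational. Then $Y$ and $\zeta$ are defined over $k_0$. By \ref{Algebraic} we may enlarge $k_0$ so that (a) holds as well as (b).

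For (c), suppose that $a$ and $b$ are Hecke related. The countable field $\Qb(a)^\alg$ contains the coordinates of $b$ and is stable under $\sigma$. We embed it into $\C$ over $\Qb$ and extend $\sigma$ to $\C$. Then $a=\pi(z)$ and $b=\pi(gz)$ for some $z\in\HH$ and $g\in\GG(\Q)^+$. So $a$ and $b$ are the images of $\tilde a=[z,1]$ and $\tilde b=\tilde ag^{-1}$. The assumptions say that
\[
\sigma\tilde a=\tilde a\gamma u,\qquad\sigma\tilde b=\tilde bu'\qquad\text{for some }u,u'\in U .
\]
By \ref{Shimura}(i) we get $\tilde a\gamma ug^{-1}=\tilde ag^{-1}u'$. The stabiliser of $\tilde a$ in $\GG(\A_f)$ is the stabiliser of $z$ in $\GG(\Q)$. It is trivial by \ref{Shimura}(ii), because $a\notin Y(\Qb)$. Hence $\gamma u=g^{-1}u'g$, contradicting \eqref{noconj}.
\end{proof}

Differential largeness enters through the following existence statement.

\begin{Proposition}\label{Solve}
Let $L$ be differentially large, $t\in L$ nonconstant and $r\in\Q(t)$. Let $V$ be a smooth geometrically irreducible curve over $L$ with an $L$-point. Let $x\in L(V)\setminus L$, and let $R\in L(V)$ be algebraic over $\Q(x)$. Then there is $a\in V(L)$, not a pole of $x$ or $R$, such that
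\[
x(a)\in\UU_t,\qquad\partial x(a)\neq0,\qquad S_\partial(x(a))+R(a)\,(\partial x(a))^2=r .
\]
\end{Proposition}

\begin{proof}
Let $E=L(V)(x_1,x_2)$ be the function field of $V\times\A^2$. Put $x_0=x$ and define $x_3\in E$ by
\[
\frac{x_3}{x_1}-\frac32\Big(\frac{x_2}{x_1}\Big)^2+Rx_1^2=r .
\]
As $x_0,x_1,x_2$ is a transcendence basis of $E/L$, each $\delta_i$ has a unique extension to $E$ with $\delta_ix_k=(\delta_it)x_{k+1}$ for $k=0,1,2$. Define $\partial$ and $D_i$ on $E$ as in \ref{DefX}. The $D_i$ vanish on $\Q(t,x_0,x_1,x_2)$, hence also on $x_3$, which is algebraic over this field. So for $k\leq2$ the expression
\[
\delta_j\delta_ix_k=(\delta_j\delta_it)\,x_{k+1}+(\delta_it)(\delta_jt)\,\partial x_{k+1}
\]
is symmetric in $i$ and $j$, and the extended derivations commute.

The generic point of $V$ has the required properties in the differential field $E$. Since $L$ is large and $V\times\A^2$ has a smooth $L$-point, $L$ is e.c.\ in $E$ as a field. So it is e.c.\ in $E$ as a differential field, and we find such a point in $V(L)$.
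\end{proof}

\begin{Theorem}\label{TwoOrbits}
Let $L$ be a differentially large field that is not algebraically closed. Then there is an arithmetic curve $Y$ such that, for all nonconstant $t\in L$ and all $r\in\Q(t)$, the set $X(Y,t,r)$ has two points in $L^\alg$ that are not Hecke related.
\end{Theorem}

\begin{proof}
We first find a separating pair $(Y,\zeta)$ of some order $\ell$ over some $k_0$, a finite extension $L_1$ of $Lk_0$, and a cyclic extension $L_2/L_1$ of degree $\ell$.

If the absolute Galois group of $L$ is a pro-$2$ group, then $L$ has a quadratic extension, and we use \ref{Even} with $L_1=L$. Otherwise this group has a nontrivial $\ell$-Sylow subgroup for some odd $\ell$, and we take $(Y,\zeta)$ and $k_0$ from \ref{Odd}. By the Artin--Schreier theorem the Sylow subgroup is infinite, so it meets the absolute Galois group of $Lk_0$ nontrivially. Hence $Lk_0$ has a finite Galois extension $L_2$ of degree divisible by $\ell$. Let $L_1$ be the fixed field of an element of order $\ell$.

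In both cases $L_1$ is differentially large. Let $\sigma\in\Gal(L^\alg/L_1)$ restrict to a generator of $\Gal(L_2/L_1)$. By Galois descent there is a twist $V$ of $Y$ over $L_1$, identified with $Y$ over $L_2$, such that
\[
V(L_1)=\{a\in Y(L_2)\mid\sigma a=\zeta a\}
\]
and such that $L_1(V)$ contains the $\zeta$-invariant functions of $k_0(Y)$. The fixed point in \ref{Separating}(b) lies in $V(L_1)$ and in $Y(L_1)$.

Choose a nonconstant $\zeta$-invariant $x\in k_0(Y)$. By \ref{Separating}(a) and (b), $R_x$ lies in $k_0(Y)$ and is $\zeta$-invariant. So $x$ and $R_x$ belong to both $L_1(V)$ and $L_1(Y)$, and $R_x$ is algebraic over $\Q(x)$. Applying \ref{Solve} to $V$ and to $Y$ gives points $a\in V(L_1)$ and $b\in Y(L_1)$. As $\UU_t$ is algebraically closed, both lie in $X(Y,t,r)$. We have $\sigma a=\zeta a$ and $\sigma b=b$, so they are not Hecke related by \ref{Separating}(c).
\end{proof}

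\section{Constrained differentially large fields}\label{SecMain}

\noindent
We can now compare the results of the last two sections.

\begin{Theorem}\label{Main}
Let $M/K$ be a constrained extension of differential fields, for example $M=K^\dif$. If $L$ is a differentially large subfield of $M$, then $L\subseteq K^\alg$ or $L$ is differentially closed.
\end{Theorem}

\begin{proof}
Suppose $t\in L$ is transcendental over $K$. By \ref{OneOrbit}, $t$ is nonconstant and there is $r\in\Q(t)$ such that, for every $Y$, any two points of $X(Y,t,r)$ in $L^\alg\subseteq M^\alg$ are Hecke related. By \ref{TwoOrbits}, $L$ is algebraically closed. So it is e.c.\ as a field in all its extensions, and differential largeness says that it is differentially closed.
\end{proof}

The first alternative is needed, as $K=L=M$ shows. By \cite[3.8 and 5.8]{LST23}, neither differential algebraicity nor the absence of new constants can replace the assumption on $M/K$.

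\begin{Corollary}\label{Unique}
Suppose $K^\alg$ is not differentially closed; this holds whenever $K$ is differentially finitely generated over $\Q$. Then a differential field $L$ with $K\subseteq L\subseteq K^\dif$ is differentially large if and only if it is isomorphic to $K^\dif$ over $K$.
\end{Corollary}

\begin{proof}
Let $L$ be differentially large. Then $L^\alg$ is differentially closed, so $L\not\subseteq K^\alg$. By \ref{Main}, $L$ is differentially closed. Being contained in $K^\dif$, it is a prime model over $K$, and prime models are unique in $\omega$-stable theories. The converse is clear.

Now let $K$ be differentially finitely generated over $\Q$, and suppose $K^\alg$ is differentially closed. Then $K$ contains a nonconstant $t$. By \ref{Solve} every set $X(Y,t,r)$ has a point in $K^\alg$. This contradicts \ref{NoPoints} for the extension $K/\Q$.
\end{proof}

In particular, no real closed, $p$-adically closed or pseudofinite differentially large field embeds into $\Q^\dif$. Also, if an automorphism of $\Q^\dif$ moves an algebraic number, then its fixed field is not differentially large. So Jarden's theorem has no counterpart for $\Q^\dif$.

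\smallskip
A differential subfield $K$ of $L$ is \emph{constrainedly closed} in $L$ if it has no proper constrained extension inside $L$. The next corollary answers the question in \cite[2.11]{LST23}.

\begin{Corollary}\label{ConstrClosed}
For a differentially large field $L$ the following are equivalent.
\begin{enumerate}[(i)]
\item $L$ is algebraically closed.
\item Every constrainedly closed differential subfield of $L$ is differentially large.
\end{enumerate}
\end{Corollary}

\begin{proof}
(i)$\Rightarrow$(ii). The field $L$ is differentially closed, so it contains a differential closure of each differential subfield $K$. If $K$ is constrainedly closed in $L$, then $K=K^\dif$.

(ii)$\Rightarrow$(i). Suppose $f$ is an irreducible polynomial over $L$ of degree at least $2$, and let $K_0$ be the differential field generated by its coefficients. By Zorn's lemma there is a maximal constrained extension $K$ of $K_0$ inside $L$. By transitivity $K$ is constrainedly closed in $L$, so it is differentially large by (ii). It contains no root of $f$, so $K\subseteq K_0^\alg$ by \ref{Main}. Then $K_0^\alg$ is differentially closed, contradicting \ref{Unique}.
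\end{proof}

\section{Prime models}\label{SecPrime}

\noindent
In this section $m=1$. As in \cite{LST23}, a \emph{prime model extension} of a differential field $K$ in a class of differential fields is a member of the class that contains $K$ and embeds over $K$ into every member containing $K$. We use two results from that paper.

\begin{Fact}\label{LSTfacts}\leavevmode
\begin{enumerate}[(i)]
\item \cite[4.3]{LST23} If a large field $N$ has transcendence degree at least $|K|$ over a subfield $K$, then every derivation of $K$ extends to one that makes $N$ differentially large.
\item \cite[2.8]{LST23} A differential field $L$ that is large as a field is differentially large if and only if the following holds. Let $f\in L\{x\}$ have order $s\geq1$ and a zero in $L^{s+1}$ at which its separant does not vanish, and let $0\neq g\in L\{x\}$ with $\ord g<s$. Then $f(a)=0\neq g(a)$ for some $a\in L$.
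\end{enumerate}
\end{Fact}

The pseudofinite case rests on a statement about pure fields. It is close to Chatzidakis' theorem that pseudofinite fields have no nontrivial prime models \cite{Cha20}, but we need to exclude all embeddings and to control the transcendence degree.

\begin{Proposition}\label{PsfField}
Let $P$ be a pseudofinite field that is not algebraic over its subfield $K$. Then there is a pseudofinite field $N$ of transcendence degree $|K|$ over $K$, elementarily equivalent to $P$ over $K$, such that $P$ does not embed into $N$ over $K$.
\end{Proposition}

\begin{proof}
Let $\kappa=|K|$ and $k=K^\alg$, and let $a\in P$ be transcendental over $K$. As $P$ has two square classes, there are $c_0\in K$ and $C\subseteq K\setminus\{c_0\}$ of size $\kappa$ such that
\[
q_c(a):=(a-c)(a-c_0)
\]
is a square in $P$ for all $c\in C$. We construct $N$ so that no element of $N$ transcendental over $K$ has this property.

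Let $\sigma_0$ be the restriction to $k$ of a topological generator of the absolute Galois group of $P$. Let $\Omega$ be algebraically closed of transcendence degree $\kappa$ over $k$. Starting from $(k,\sigma_0)$ we build a continuous chain $(E_\alpha,\sigma_\alpha)_{\alpha<\kappa}$ of subfields of $\Omega$ with automorphisms. Each $E_{\alpha+1}/E_\alpha$ will be finitely generated, and all orbits of $\sigma_\alpha$ will be finite. So $E_\alpha$ is algebraic over the fixed field $N_\alpha$, and $\Omega$ has transcendence degree $\kappa$ over $E_\alpha$. There are $\kappa$ tasks of the following kinds, and we schedule each of them at $\kappa$ stages.
\begin{enumerate}[(a)]
\item For $w\in\Omega$: if $w$ is transcendental over $E_\alpha$, adjoin it as a fixed element. Otherwise adjoin its conjugates over $N_\alpha$ and extend $\sigma_\alpha$ arbitrarily.
\item For an irreducible affine variety over $\Omega$: if it is defined over $N_\alpha$, adjoin a generic point over $E_\alpha$ and let $\sigma_{\alpha+1}$ fix it.
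\item For $n\geq1$: adjoin $n$ independent transcendentals and permute them cyclically.
\item For $b\in\Omega\setminus k$: if $b\in N_\alpha$, choose $c\in C$ such that $q_c(b)$ is not a square in $E_\alpha$. Adjoin a square root and let $\sigma_{\alpha+1}$ change its sign.
\end{enumerate}
The choice in (d) is possible. Indeed, the $q_c(b)$ are independent modulo squares in $k(b)$, so their square roots generate an extension of degree $\kappa$. On the other hand $E_\alpha$ is generated over $k$ by fewer than $\kappa$ elements, so the algebraic closure of $k(b)$ in $E_\alpha$ has degree less than $\kappa$.

The union of the chain is $\Omega$ with an automorphism $\sigma$. Let $N$ be its fixed field. Then $\Omega=N^\alg$, and $\sigma$ generates the absolute Galois group of $N$. This group is $\widehat\Z$ by (c), and $N$ is pseudo algebraically closed by (b). So $N$ is pseudofinite. Since $N\cap k=P\cap k$, the fields $N$ and $P$ are elementarily equivalent over $K$ by \cite{Ax68}. By (d), the element $a$ has no possible image in $N$.
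\end{proof}

\begin{Theorem}\label{Psf}
If a differential field $K$ has a prime model extension $P$ in the class of pseudofinite differentially large fields, then $P$ is algebraic over $K$. The same holds if the class is restricted to fields with a given complete field theory over $K$.
\end{Theorem}

\begin{proof}
Otherwise take $N$ from \ref{PsfField}. By \ref{LSTfacts}(i) it can be made a differentially large extension of $K$, and $P$ does not embed into it over $K$.
\end{proof}

Finally we show that there is no such theorem for all theories of large fields. For positive elements of an ordered group we write $\eta\ll\eta'$ if $n\eta<\eta'$ for all $n$. Let $v$ be the valuation of $\Q(t_1,t_2,\dots)$ that is trivial on $\Q$ and has $0<v(t_1)\ll v(t_2)\ll\cdots$. Let $P$ be the henselisation and $T$ the complete theory of the field $P$.

\begin{Theorem}\label{Prime}
There is a derivation $\delta$ of $P$ such that $(P,\delta)$ is differentially large and embeds into every differentially large field whose underlying field is a model of $T$. So $(P,\delta)$ is a prime model extension of $\Q$ in this class, and it is not algebraic over $\Q$.
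\end{Theorem}

\begin{proof}
Let $A_n\subseteq P$ be the henselisation of $\Q(t_1,\dots,t_n)$, so that $P=\bigcup_nA_n$. List all pairs $(f,c)$, where $f\in P\{x\}$ has some order $s\geq1$ and $c\in P^{s+1}$ is a zero of $f$ at which the separant does not vanish. We start with $A_0=\Q$.

Suppose $\delta$ is defined on $A_n$, and take the first pair over $A_n$ that has not been treated. Put $x_j=c_j+t_{n+1+j}$ for $0\leq j<s$. The coarsening $w$ of $v$ by the convex subgroup $v(A_n^\times)$ is henselian on $A_{n+s}$ and trivial on $A_n$. So there is a unique $x_s\in A_{n+s}$ with
\[
f(x_0,\dots,x_s)=0,\qquad w(x_s-c_s)>0 .
\]
As $x_0,\dots,x_{s-1}$ is a transcendence basis of $A_{n+s}/A_n$, the derivation has a unique extension to $A_{n+s}$ with $\delta x_j=x_{j+1}$ for $j<s$. Then $f(x_0)=0\neq g(x_0)$ for all nonzero $g\in A_n\{x\}$ of order less than $s$. We let every pair occur infinitely often in the list. Since $P$ is henselian, and hence large, \ref{LSTfacts}(ii) shows that the resulting differential field is differentially large.

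Now let $N\models T$ be differentially large. A henselian valuation with hilbertian residue field is definable without parameters \cite[\S3]{JK15}. This applies to $v$ on $P$. So $N$ carries a henselian valuation, again written $v$, of residue characteristic $0$ and with $vN\equiv vP$. The subgroup $v(A_n^\times)$ of $vP$ consists of those $\eta$ for which $[0,|\eta|]$ meets at most $2^n$ cosets of $2vP$. Hence $vN$ also has an infinite increasing chain of convex subgroups, and we may fix $0<\eta_1\ll\eta_2\ll\cdots$ in it. Moreover $vN$ has a least positive element $v(\varpi)$. If $1+\varpi z^2$ is a square in $N$, then $v(z)\geq0$, since otherwise its value would not be divisible by $2$.

We embed $P$ into $N$ along the stages of the construction. Suppose $A_n$ has been identified with a valued differential subfield of $N$ such that $v(t_i)=\eta_i$. Let $(f,c)$ be the pair treated next. Let $w$ be the coarsening of $v$ on $N$ by the convex hull of $v(A_n^\times)$. Choose $y_j\in N$ with $v(y_j-c_j)=\eta_{n+1+j}$ for $j<s$. By Hensel's lemma there is $y_s\in N$ with $f(y)=0$ and $w(y_s-c_s)>0$, and the separant does not vanish at $y$. Take $\varepsilon\in N^\times$ with $v(\varepsilon)>\eta_{n+s}$, and consider the $N$-variety
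\[
f(y+\varepsilon z)=0,\qquad u_j^2=1+\varpi z_j^2\quad(0\leq j\leq s).
\]
Its projection to $(z_0,\dots,z_{s-1})$ is \'etale at the point $z_j=0$, $u_j=1$. So $N$ is e.c.\ in the function field of the component through this point, and the derivation of $N$ extends to this field with $\delta(y_j+\varepsilon z_j)=y_{j+1}+\varepsilon z_{j+1}$ for $j<s$. Differential largeness gives $a\in N$ with $f(a)=0$ and $v(\delta^ja-y_j)\geq v(\varepsilon)$ for all $j\leq s$.

In particular $v(\delta^ja-c_j)=\eta_{n+1+j}$ for $j<s$. Hence $x_j\mapsto\delta^ja$ defines an embedding of valued fields $A_n(x_0,\dots,x_{s-1})\to N$, which extends to the henselisation $A_{n+s}$. By the uniqueness in Hensel's lemma it maps $x_s$ to $\delta^sa$. It therefore commutes with $\delta$ on $A_n$ and on a transcendence basis, and so on $A_{n+s}$. The union of these embeddings is the required one.
\end{proof}

\begin{Remark}
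We have not classified the theories of large fields whose differentially large models admit nonalgebraic prime model extensions. The example in \ref{Prime} uses infinitely many definable convex subgroups, and we do not know an example, other than algebraically closed fields, with only finitely many extensions of each degree. Nor do we know whether \ref{Main} has a version for the differentially large fields of positive characteristic introduced in \cite[\S2]{LST23}; the proof of \ref{ALW} is complex analytic.
\end{Remark}

\end{document}
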